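\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\BV}{\mathfrak B}
\newcommand{\oB}{\overline B}
\newcommand{\ot}{\otimes}
\newcommand{\fI}{\mathsf I}
\newcommand{\fL}{\mathsf L}
\newcommand{\fM}{\mathsf M}
\newcommand{\fN}{\mathsf N}
\newcommand{\fP}{\mathsf P}
\newcommand{\fR}{\mathsf R}
\newcommand{\fW}{\mathsf W}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\begin{document}

\title{On traces and the BGG Reciprocity for finite quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be the Drinfeld double of $\BV(V)\#\ku G$, where $\BV(V)$ is a finite-dimensional
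Nichols algebra over a finite group $G$. Vay proved that projective $\D$-modules have graded
Verma flags and satisfy a graded BGG Reciprocity. We give a short proof by linear algebra.
The two sides of the reciprocity are the traces of one idempotent on a right and on a left
Verma module, and these traces agree by $\tr(xy)=\tr(yx)$ and induction on the degree.
\end{abstract}

\maketitle

\section{Introduction}

Bernstein, Gelfand and Gelfand \cite{BGG} showed that in the category $\mathcal O$ the
composition factors of the Verma modules determine how the projective modules are built from
Verma modules. The same question makes sense for the Drinfeld double $\D$ of
$\BV(V)\#\ku G$, where $\BV(V)$ is a finite-dimensional Nichols algebra over a finite group
$G$ and $\ku$ is algebraically closed of characteristic zero. Each simple module $\lambda$
over the double $\D(G)$ gives a graded Verma module $\fM(\lambda)$, its simple head
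$\fL(\lambda)$, and the projective cover $\fP(\lambda)$ of the latter. The main theorem of Vay
\cite{V1} consists of two statements.

\begin{enumerate}
\item[(I)] Projective $\D$-modules admit graded filtrations by Verma modules, and the
multiplicities can be read from their lowest weights.
\item[(II)] For all $\lambda$, $\mu$ and every shift $i\in\Z$,
\[
[\fP(\mu):\fM(\lambda)[i]]=[\fM(\lambda):\fL(\mu)[-i]].
\]
In particular $[\fP(\mu):\fM(\lambda)]=[\fM(\lambda):\fL(\mu)]$.
\end{enumerate}
Our aim is a simpler proof of both, see Theorem \ref{teo:main}. We do not revisit the
applications in \cite{V1} to simple Verma modules and to tensor products.

\medskip

The proof in \cite{V1}, extended in \cite{V2}, uses a tensor identity, the duals of Verma and
projective modules, the graded symmetry of $\D$, and the linear independence of the graded
characters of the simple modules. The shortest earlier route that we know goes through
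algebras with triangular decomposition. Holmes and Nakano \cite{HN} construct standard
filtrations and prove $[\fP(\mu):\fM(\lambda)]=[\nabla(\lambda):\fL(\mu)]$, where
$\nabla(\lambda)$ is a costandard module. Bellamy and Thiel \cite{BT1} then deduce from the
highest weight theory of the simple modules that the graded character map is injective on the
Grothendieck group. When the two Borel subalgebras are dual, this allows them to replace
$\nabla(\lambda)$ by $\fM(\lambda)$. See \cite[Appendix F]{BR} and \cite{Br} for more general
frameworks.

\medskip

Our argument runs as follows. Write $\fP(\mu)=\D e$, with $e$ an idempotent of degree zero.
The triangular decomposition displays a Verma flag of $\D$ itself, and multiplying by $e$
gives (I). If $\fR(\lambda)$ is the \emph{right} Verma module, the two numbers in (II) are
\[
\tr\bigl(e\mid\fR(\lambda)_i\bigr)\qquad\text{and}\qquad
\tr\bigl(e\mid\fM(\lambda)_{-i}\bigr).
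\]
The point is to forget that $e$ is an idempotent. The two traces agree on \emph{every} element
of degree zero, by an induction on $i$ of a few lines (Lemma \ref{le:trace}). This induction
does not mention simple modules or composition series, and it replaces the whole comparison
through characters and Grothendieck groups. We also need no Ext groups, no tensor identity and
no self-injectivity. Unlike \cite{HN,BT1}, we do use the assumption of \cite{V1} that the
characteristic is zero.

Several ingredients are known. The relations in Lemma \ref{le:relations} express the duality
used in \cite{PV,V1,BT1}; we check them from the definition of the double. Lemma
\ref{le:flag} is an argument familiar from cellular algebras \cite{GL}, cf.\ \cite{BT2}. Since
$\fR(\lambda)$ is the linear dual of $\nabla(\lambda)$, the first formula in Lemma
\ref{le:mult} is a form of the reciprocity of \cite{HN}. Recursions for graded traces like
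ours occur for vertex algebras \cite{Z} and for quantized symplectic singularities
\cite{KMP,ES}. What we have not seen before is their use to prove the BGG Reciprocity.

\medskip

Section \ref{sec:prel} fixes the notation and states the standard facts that we quote. The
trace identity is in Section \ref{sec:traces}, and (I) and (II) are proved in Section
\ref{sec:BGG}. Section \ref{sec:ex} contains two illustrations.

\section{Preliminaries}\label{sec:prel}

Modules are finite-dimensional, and they are left modules unless we say otherwise. Graded
means $\Z$-graded, and $\fN[i]_n=\fN_{n-i}$.

\subsection{The triangular decomposition}
Let $B=\BV(V)=\bigoplus_{n=0}^{n_{top}}B^n$, and let $B_s$ be its component of $G$-degree
$s\in G$. Put $H=B\#\ku G$. As in \cite{PV,V1}, the double $\D=H\ot H^*$ contains $H$ and
$H^{*op}$ as subalgebras, with
\begin{equation}\label{eq:double}
fh=h_{(2)}\,f\bigl(h_{(1)}\,?\,\mathcal S(h_{(3)})\bigr),\qquad
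(ff')(h)=f'(h_{(1)})f(h_{(2)})
\end{equation}
for $h\in H$ and $f,f'\in H^*$. We grade $\D=\bigoplus\D^n$ by placing $B^n\#\ku G$ in degree
$-n$ and its dual in degree $n$.

For $u\in G$, define $\delta_u\in H^*$ by $\delta_u(bg)=\varepsilon(b)\delta_{u,g}$. The
elements $g\delta_u$ span the semisimple algebra $T=\D(G)$. The functionals $f\in H^*$ with
$f(hg)=f(h)$ for all $h\in H$ and $g\in G$ form a graded subalgebra $\oB$, which is the algebra
$\BV(\overline V)$ of \cite{V1}. Restriction to $B$ identifies $\oB^n$ with $(B^n)^*$.

\begin{lema}\label{le:relations}
Let $g,s,u\in G$, $b\in B_s$ and $f\in(B_s)^*\subseteq\oB$. Then
\[
gb=(g\cdot b)\,g,\qquad fg=g\,f(g\cdot{?}),\qquad
\delta_ub=b\,\delta_{s^{-1}u},\qquad f\delta_u=\delta_{s^{-1}u}f.
\]
Moreover, the multiplication $B\ot T\ot\oB\to\D$ is bijective.
\end{lema}

\begin{proof}
The first relation holds in $H$, and together with \eqref{eq:double} it gives the second.
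The functional $\delta_u$ factors through the Hopf projection $\pi:H\to\ku G$, and
\[
(\pi\ot\id)\Delta(b)=s\ot b,\qquad(\id\ot\pi)\Delta(b)=b\ot1.
\]
So \eqref{eq:double} gives the third relation. It also gives, for $a\in B_r$,
\[
(\delta_uf)(ag)=f(a)\,\delta_u(g),\qquad(f\delta_u)(ag)=f(a)\,\delta_u(rg).
\]
Since $f(a)=0$ unless $r=s$, the fourth relation follows. The formula for $\delta_uf$ shows
that $H^*=\ku^G\ot\oB$. As $H=B\ot\ku G$, this proves the last claim.
\end{proof}

Hence $\D^{\le0}:=BT=TB$ and $\D^{\ge0}:=T\oB=\oB T$ are graded subalgebras. We regard
$T$-modules as modules over either of them, concentrated in degree zero.

\subsection{Weights, Verma and simple modules}
Let $\Lambda$ be a set of representatives of the simple $T$-modules, called \emph{weights}.
For a $T$-module $X$ we set
\[
\fM(X)=\D\ot_{\D^{\ge0}}X=\D^{\le0}\ot_TX=B\ot X,\qquad\text{so that}\quad
\fM(X)_{-n}=B^n\ot X.
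\]
The \emph{Verma modules} are the $\fM(\lambda)$, $\lambda\in\Lambda$. Each has a simple head
$\fL(\lambda)$, which is a graded quotient with $\fL(\lambda)_0=\lambda$, and
$\lambda\mapsto\fL(\lambda)$ parametrizes the simple $\D$-modules \cite{HN,PV}.

The space $\{b\in B\mid Vb=0\}$ contains $B^{n_{top}}$, and $b\mapsto\sum_{g\in G}gb$ embeds
it in the one-dimensional space of left integrals of $H$ \cite{LS}. So it equals
$B^{n_{top}}$ and is a one-dimensional weight, denoted $\lambda_V$. We need it only for the
formula in terms of lowest weights.

\subsection{Projective modules}
We use the following general facts on a finite-dimensional graded algebra \cite{GG}, see also
\cite[\S2.1]{BT1}. Simple and projective modules admit gradings. Forgetting the grading
preserves and reflects simplicity, indecomposability and projectivity. A grading on an
indecomposable module is unique up to isomorphism and shift.

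Given $\mu\in\Lambda$, choose a primitive idempotent $e_\mu$ of $\D^0$ with
$e_\mu\fL(\mu)_0\neq0$. Then $\D e_\mu$ is indecomposable and maps onto $\fL(\mu)$ in degree
zero, so it is the graded projective cover $\fP(\mu)$. Every graded projective module is a
direct sum of shifts of these. The space $e_\mu\fL(\nu)=\Hom_\D(\fP(\mu),\fL(\nu))$ is zero
for $\nu\ne\mu$, and is a line in degree zero for $\nu=\mu$. Therefore every graded module
$\fN$ satisfies
\begin{equation}\label{eq:JH}
[\fN:\fL(\mu)[i]]=\dim e_\mu\fN_i.
\end{equation}

\section{Graded traces}\label{sec:traces}

Let $\lambda^\vee=\Hom_\ku(\lambda,\ku)$, a right $T$-module. The \emph{right Verma module} is
\[
\fR(\lambda)=\lambda^\vee\ot_{\D^{\le0}}\D=\lambda^\vee\ot\oB,\qquad\text{so that}\quad
\fR(\lambda)_n=\lambda^\vee\ot\oB^n.
\]

\begin{lema}\label{le:trace}
For all $d\in\D^0$ and $n\in\Z$,
\[
\tr\bigl(d\mid\fR(\lambda)_n\bigr)=\tr\bigl(d\mid\fM(\lambda)_{-n}\bigr).
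\]
\end{lema}

\begin{proof}
Let $\tau_n(d)$ be the difference of the two sides. The two spaces are dual via
$\langle\xi\ot f,\,b\ot v\rangle=f(b)\xi(v)$, and the two actions of $T$ are transposes of
each other. Indeed, let $b\in B_s$. By Lemma \ref{le:relations}, letting $g$ act on either
argument gives $f(g\cdot b)\xi(gv)$, and letting $\delta_u$ act on either argument gives
$f(b)\xi(\delta_{s^{-1}u}v)$. Thus $\tau_n$ vanishes on $T$.

Let $x\in\D^{-j}$ and $y\in\D^j$. Then $xy$ acts on the two spaces as the composites
\[
\fR(\lambda)_n\xrightarrow{\ x\ }\fR(\lambda)_{n-j}\xrightarrow{\ y\ }\fR(\lambda)_n,\qquad
\fM(\lambda)_{-n}\xrightarrow{\ y\ }\fM(\lambda)_{-(n-j)}\xrightarrow{\ x\ }\fM(\lambda)_{-n}.
\]
Composing in the other order does not change the trace, so
\[
\tau_n(xy)=\tau_{n-j}(yx).
\]
Now $\D^0=\bigoplus_{j\ge0}B^jT\oB^j$ is spanned by $T$ and by such products $xy$ with $j>0$.
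For $n<0$ both spaces are zero, so $\tau_n=0$. By induction, $\tau_n=0$ for all $n$.
\end{proof}

\section{Standard filtrations and the BGG Reciprocity}\label{sec:BGG}

A \emph{graded standard filtration} of $\fN$ is a filtration by graded submodules whose
subquotients are shifts of Verma modules. We write $[\fN:\fM(\lambda)[i]]$ for the number of
subquotients isomorphic to $\fM(\lambda)[i]$. Standard filtrations and $[\fN:\fM(\lambda)]$
are defined in the same way without gradings.

\begin{lema}\label{le:flag}
If $e\in\D^0$ is an idempotent, then $\D e$ has a graded standard filtration.
\end{lema}

\begin{proof}
For $n\ge0$, consider the left ideal $\fI_n=\D\,\oB^{\ge n}=\bigoplus_{j\ge n}BT\oB^j$. It
contains every homogeneous element of degree $\ge n$ and is generated by such elements, so
$\fI_ne\subseteq\fI_n$. The quotient $\fI_n/\fI_{n+1}$ is $B\ot T\oB^n$, and $\oB^{>0}$ kills
its top component $T\oB^n$. Hence it is $\fM(T\oB^n)[n]$, a direct sum of shifted Verma
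modules. These are indecomposable, so by Krull--Schmidt the graded direct summand
$(\fI_n/\fI_{n+1})e\simeq\fI_ne/\fI_{n+1}e$ is also such a sum. It remains to refine the
finite chain $\D e=\fI_0e\supseteq\fI_1e\supseteq\cdots\supseteq0$.
\end{proof}

Following \cite{V1}, let $a_{\fN,\fM(\lambda),i}$ be the dimension of the space of
$\D^{\le0}$-linear maps $\lambda_V\ot\lambda\to\fN$ of degree $i-n_{top}$. It counts the
lowest weights of $\fN$ of type $\lambda_V\ot\lambda$ in that degree.

\begin{lema}\label{le:mult}
For any graded standard filtration of a module $\fN$,
\[
[\fN:\fM(\lambda)[i]]=\dim\bigl(\fR(\lambda)\ot_\D\fN\bigr)_i=a_{\fN,\fM(\lambda),i}.
\]
Likewise $[\fN:\fM(\lambda)]=\dim\fR(\lambda)\ot_\D\fN$ for any standard filtration. In
particular, the multiplicities do not depend on the filtration.
\end{lema}

\begin{proof}
Since $T$ is semisimple, Verma modules are projective over $\D^{\le0}$, so the filtration
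splits over $\D^{\le0}$. Both $\fR(\lambda)\ot_\D\fN=\lambda^\vee\ot_T\fN/V\fN$ and
$a_{\fN,\fM(\lambda),i}$ depend only on the $\D^{\le0}$-module $\fN$, and additively. So we may
take $\fN=\fM(\nu)[j]$. Then $\fN/V\fN=\nu[j]$, and the subspace killed by $V$ is
$(\lambda_V\ot\nu)[j-n_{top}]$. As $\lambda_V$ is one-dimensional, Schur's lemma shows that all
three numbers equal $\delta_{\lambda,\nu}\delta_{i,j}$. For the ungraded claim, omit the
degrees.
\end{proof}

\begin{theorem}[Vay \cite{V1}]\label{teo:main}
Let $\fP$ be a projective $\D$-module. Then $\fP$ admits a grading. For any grading it has a
graded standard filtration, with $[\fP:\fM(\lambda)[i]]=a_{\fP,\fM(\lambda),i}$. Moreover, for
all $\lambda,\mu\in\Lambda$ and $i\in\Z$,
\[
[\fP(\mu):\fM(\lambda)[i]]=[\fM(\lambda):\fL(\mu)[-i]]\qquad\text{and}\qquad
[\fP(\mu):\fM(\lambda)]=[\fM(\lambda):\fL(\mu)].
\]
\end{theorem}

\begin{proof}
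The module $\fP$ is a direct sum of shifts of modules $\D e_\mu$, so the claims about $\fP$
follow from Lemmas \ref{le:flag} and \ref{le:mult}. Let $e=e_\mu$, and note that
$\fR(\lambda)\ot_\D\D e=\fR(\lambda)e$. In characteristic zero the rank of an idempotent is its
trace. Hence Lemma \ref{le:mult}, Lemma \ref{le:trace} and \eqref{eq:JH} give
\begin{align*}
[\fP(\mu):\fM(\lambda)[i]]&=\tr\bigl(e\mid\fR(\lambda)_i\bigr)\\
&=\tr\bigl(e\mid\fM(\lambda)_{-i}\bigr)=[\fM(\lambda):\fL(\mu)[-i]].
\end{align*}
Summing over $i$ gives the ungraded equality.
\end{proof}

Multiplying by $t^i$ and summing, we obtain the graded reciprocity in the form
$p_{\fP(\mu),\fM(\lambda)}(t)=p_{\fM(\lambda),\fL(\mu)}(t^{-1})$ in which it is stated in
\cite{V1}.

\begin{obs}
The antipode of $\D$ shows that $\D=H^*\ot H$, so $\oB\ot T\ot B\to\D$ is bijective too. We may
therefore interchange $B$ and $\oB$ and reverse the grading in the arguments above. It follows
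that projective modules have graded filtrations by the co-Verma modules
$\fW(\lambda)=\D\ot_{\D^{\le0}}\lambda$, and that
$[\fP(\mu):\fW(\lambda)[i]]=[\fW(\lambda):\fL(\mu)[-i]]$.
\end{obs}

\section{Examples}\label{sec:ex}

\subsection{Taft algebras}
Let $G=\langle g\rangle$ have order $N\ge2$, let $q$ be a primitive $N$-th root of unity, and
let $V=\ku x$ have $G$-degree $g$, with $g\cdot x=qx$. Take $y\in\oB^1$ with $y(x)=1$, and
$K=g\sum_kq^k\delta_{g^k}\in T$. Then \eqref{eq:double} gives $yx=qxy+1-K$. If $K$ acts on
$\lambda$ by $\kappa$, it acts by $q^{2n}\kappa$ on both $\fM(\lambda)_{-n}$ and
$\fR(\lambda)_n$. So on either module the traces $c_n$ of $xy$ satisfy
\[
c_0=0,\qquad c_n=qc_{n-1}+1-q^{2n-2}\kappa\quad(0<n<N),
\]
whence $c_n=(1+q+\dots+q^{n-1})(1-q^{n-1}\kappa)$. In rank one, the induction of Lemma
\ref{le:trace} is thus the usual computation along an $\mathfrak{sl}_2$-string.

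\subsection{Other algebras with triangular decomposition}
The proof of the reciprocity uses only the triangular decomposition, the semisimplicity of $T$,
and the duality between the $T$-modules $\fR(\lambda)_n$ and $\fM(\lambda)_{-n}$. It applies
to any finite-dimensional graded $\ku$-algebra with these properties. The duality cannot be
dropped. For the algebra $B=\ku[x]/(x^2)$ with $T=\oB=\ku$, the only Verma module is
projective and has length two.

\end{document}
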